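\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rep}{rep}

\title{Nearly optimal exponents for the Erd\H{o}s--Gy\'arf\'as function\\ and a conjecture of Balogh, English, Heath and Krueger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every $K_p$ receives at least $q$ colors, and put $s=\binom p2-q+1$. Erd\H{o}s and Gy\'arf\'as proved that $f(n,p,q)=O(n^{(p-2)/s})$. We prove that $f(n,p,q)=\Omega(n^{(p-2\log_2s-3)/s})$ for every $q$ between the linear and quadratic thresholds. We also show that the exponent of $f$ is $(1+o(1))p/s$ whenever $p\to\infty$ and $p/2\le s=o(p^2)$.

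Balogh, English, Heath and Krueger converted Tur\'an bounds for three families of graphs into superlinear lower bounds on $f$. We show that this conversion is valid for every bipartite graph with at least two edges. In particular, we prove their conjecture on subdivided complete bipartite graphs.
\end{abstract}

\section{Introduction}

Logarithms are to base $2$. Unless stated otherwise, asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

For a subgraph $G$ of an edge-colored $K_n$, the number of \emph{repetitions} $\rep(G)$ is $e(G)$ minus the number of colors on $G$. It is nonnegative and superadditive over edge-disjoint unions. We write
\[
g(n,p,s)=f\left(n,p,\binom p2-s+1\right).
\]
Thus $g(n,p,s)$ is the least number of colors in a coloring of $K_n$ in which every subgraph on at most $p$ vertices has fewer than $s$ repetitions.

\subsection{Previous results}

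Erd\H{o}s and Gy\'arf\'as \cite{EG} used the local lemma to prove
\begin{equation}\label{eq:LLL}
g(n,p,s)=O\bigl(n^{(p-2)/s}\bigr).
\end{equation}
They also found the linear threshold $s=p-2$ and the quadratic threshold $s=\lfloor p/2\rfloor-1$. These are the largest values of $s$ for which $g=\Omega(n)$ and $g=\Omega(n^2)$, respectively. Bennett, Delcourt, Li and Postle \cite{BDLP}, extending \cite{BDE}, improved \eqref{eq:LLL} by a factor of $(\log n)^{1/s}$ when $s\nmid p-2$. They point out that no general formula is known for lower bounds.

The known lower bounds come in special families. Following Balogh, English, Heath and Krueger \cite{BEHK}, call a bipartite graph $F$ with $v$ vertices and $e$ edges \emph{$(r,\alpha)$-nice} if $\ex(n,F)=O(n^{2-\alpha})$ and
\[
g\bigl(n,rv,(r-1)e\bigr)=\Omega\bigl(n^{\alpha r/(r-1)}\bigr).
\]
Call $F$ \emph{$r$-nice} if this holds for every $\alpha>0$ with $\ex(n,F)=O(n^{2-\alpha})$. Trees were treated by Pohoata and Sheffer \cite{PS}, and Fish, Pohoata and Sheffer \cite{FPS} showed that even cycles are $2$-nice. Let $K_{a,b}^\ell$ be $K_{a,b}$ with each edge replaced by a path of length $\ell$. The main theorem of \cite{BEHK} states the following.
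\begin{itemize}
\item The $1$-subdivision of $K_t$ is $2$-nice for $t\ge3$.
\item The theta graph with $b\ge2$ paths of length $a>r$ is $(r,1-1/a)$-nice. It is $r$-nice if $b=2$ or $b$ is large.
\item $K_{3,b}^\ell$ is $(r,1-\frac2{3\ell})$-nice for $b\ge3$, $\ell\ge2$, $2\le r\le6$ and $r<3\ell/2$.
\end{itemize}
Its authors conjectured that $K_{a,b}^\ell$, with $a\le b$, is $r$-nice whenever $\frac r{r-1}(1-\frac{a-1}{a\ell})\ge1$. Related bounds follow from work on color-isomorphic subgraphs \cite{CT,J1,XG}.

In the sublinear range, \cite{BEHK} proves that
\begin{equation}\label{eq:integer}
g\bigl(n,p,x(p-x/2-3/2)\bigr)=\Omega(n^{1/x})\qquad\text{for integers }1\le x\le p-1.
\end{equation}
One can also apply Tur\'an-type bounds to the largest color class. Combined with the tree counting of Bukh and Conlon \cite{BC}, this gives the leading term of the exponent when $s/p$ is a fixed ratio larger than $1$.

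\subsection{New results}

Our first theorem is a general lower bound that nearly matches \eqref{eq:LLL}.

\begin{theorem}\label{thm:general}
Let $p$ and $s$ be positive integers.
\begin{enumerate}
\item[(a)] If $\gamma=\min\{2,(p-2\log s-3)/s\}$ is at least $2/3$, then $g(n,p,s)=\Omega(n^\gamma)$.
\item[(b)] If $x$ is a real number with $1/2<x\le p$ and $s\le x(p-x/2-2\log p-7)$, then $g(n,p,s)=\Omega(n^{1/x})$.
\end{enumerate}
\end{theorem}

Since $g=\Omega(n)$ for $s\le p-2$, part (a) shows that for \emph{every} $s$ with $\lfloor p/2\rfloor\le s\le p-2$,
\[
\Omega\bigl(n^{(p-2\log s-3)/s}\bigr)\le g(n,p,s)\le O\bigl(n^{(p-2)/s}\bigr).
\]
So the exponent is determined to within $O(\log p/p)$, uniformly between the two thresholds. The families above leave gaps of constant width. For example, none of their exponents lies in $(3/2,14/9)$.

Part (b) extends \eqref{eq:integer} to real $x$ at a logarithmic cost. Suppose that $P=p-2\log p-7>0$ and $p/2\le s\le P^2/2$. Then $x=s/(P-s/P)$ satisfies $1/2<x\le2s/P\le P$, so it is admissible, and
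\[
g(n,p,s)=\Omega\bigl(n^{(P-s/P)/s}\bigr).
\]
Hence the exponent in \eqref{eq:LLL} is optimal up to a factor $1+o(1)$ whenever $p\to\infty$ and $p/2\le s=o(p^2)$.

Our second theorem transfers any Tur\'an bound, with no logarithmic loss. Let $\ex(N;v,e)$ be the largest number of edges in an $N$-vertex graph that has no subgraph with $v$ vertices and $e$ edges.

\begin{theorem}\label{thm:transfer}
Let $r\ge2$ and $2\le e\le\binom v2$, and suppose that $(r-1)e\le rv-2$. Then
\[
g\bigl(n,rv,(r-1)e\bigr)=\Omega\left(\min\left\{n^2,\left(\frac{n^{2r}}{\ex(n^r;v,e)}\right)^{1/(r-1)}\right\}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:nice}
Let $r\ge2$, and let $F$ be any bipartite graph with $v$ vertices and $e\ge2$ edges. Then $F$ is $r$-nice under each of the following conditions:
\begin{enumerate}
\item[(i)] $(r-1)e\le rv-2$;
\item[(ii)] $\ex(n,F)=O(n^{2-\alpha})$ for some $\alpha$ with $\alpha r/(r-1)\ge1$;
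\item[(iii)] $F=K_{a,b}^\ell$ and $\frac r{r-1}(1-\frac{a-1}{a\ell})\ge1$;
\item[(iv)] $r\ge e/v+2\log(rv)+7$.
\end{enumerate}
\end{corollary}

Part (ii) contains all three parts of the main theorem of \cite{BEHK}, and part (iii) is the conjecture of that paper. (The single edge must be excluded for the trivial reason that its Tur\'an number is $0$.) With Janzer's bound $\ex(n,K_{a,b}^\ell)=O(n^{1+(a-1)/(a\ell)})$ \cite{J2}, part (iii) gives the explicit exponent $\frac r{r-1}(1-\frac{a-1}{a\ell})$. Part (iv) shows that every such $F$ is $r$-nice for all large $r$. We do not settle niceness for the values of $r$ between the ranges (i) and (iv).

Theorem~\ref{thm:general} rests on a bound for the Brown--Erd\H{o}s--S\'os problem at arbitrary real exponents. A \emph{$3$-graph} is a $3$-uniform hypergraph.

\begin{theorem}\label{thm:BES}
For every real $1\le\gamma<2$ and every integer $h\ge1$ there is $K$ with the following property. For $n\ge1$, every $3$-graph with at most $n$ vertices and at least $Kn^{3-\gamma}$ edges contains $h$ edges spanning at most $\gamma h+2\log h+2$ vertices.
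\end{theorem}

Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} proved that $Kn^{2-\varepsilon}$ edges force $h$ edges on at most $h+\lfloor\log h\rfloor+38$ vertices, for some $\varepsilon=\varepsilon(h)>0$. This corresponds to $\gamma$ just above $1$, where their coefficient of $\log h$ is better than ours.

We use several of their ideas, which in turn build on \cite{CGLS}: gluing along ``good'' independent sets, enlarging a good set by a vertex of another copy, and handling degenerate gluings with sunflowers. To reach all exponents, we replace their doubling step by a chain whose length depends on the current surplus in the exponent. Theorem~\ref{thm:transfer} is proved by a separate argument, which we give first.

\section{Proof of Theorem~\ref{thm:transfer}}

We use a version of the color energy graph of \cite{FPS}. The difficulty in \cite{BEHK} is that the $r$ projections of a subgraph of this graph may be degenerate. We allow all such degeneracies. We slice the projection into layers according to multiplicity, and then take different layers from vertex-disjoint projections.

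Put $p=rv$ and $s=(r-1)e\le p-2$. Suppose that $\chi$ is a coloring of $K_n$ in which every subgraph on at most $p$ vertices has fewer than $s$ repetitions. There is no monochromatic star with $s+1$ edges. By Vizing's theorem, each color class therefore splits into at most $s+1$ matchings. Splitting colors does not increase $\rep$. So, at the cost of a constant factor, we may assume that $\chi$ is proper.

Let $C$ be the number of colors. Suppose for a contradiction that $n$ is large and that $C$ is at most a sufficiently small constant times the minimum in the theorem.

\paragraph{The energy graph.}
Let $W$ be any set of at least $n/2$ vertices. Define a graph $\Gamma$ on $W^r$ by joining $u=(u_1,\dots,u_r)$ and $w=(w_1,\dots,w_r)$ when $u_1w_1,\dots,u_rw_r$ are $r$ \emph{distinct} edges of the same color. Give $uw$ that color. If color $c$ appears $m_c$ times inside $W$, then convexity gives
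\[
e(\Gamma)\ge\sum_c\binom{m_c}r=\Omega\bigl(n^{2r}/C^{r-1}\bigr).
\]
Here we used that $C/n^2$ is small. By the choice of $C$, we have $e(\Gamma)>\ex(n^r;v,e)$. So $\Gamma$ has a subgraph $F$ with $v$ vertices and $e$ edges.

\paragraph{Multiplicities.}
For a vertex $x$ and an edge $xy$ of $K_n$, put
\begin{align*}
\mu(x)&=|\{(u,i)\in V(F)\times[r]:u_i=x\}|,\\
\mu(xy)&=|\{(uw,i)\in E(F)\times[r]:\{u_i,w_i\}=\{x,y\}\}|.
\end{align*}
The vertex multiplicities sum to $rv=p$, and the edge multiplicities sum to $re$. Let $e_c$ be the number of edges of $F$ of color $c$. We claim that
\begin{equation}\label{eq:mult}
\mu(xy)\le\min\{\mu(x),\mu(y)\}\qquad\text{and}\qquad\mu(xy)\le e_{\chi(xy)}.
\end{equation}
Take a pair $(uw,i)$ counted by $\mu(xy)$, labeled so that $u_i=x$. Since $\chi$ is proper, each $w_j$ is the unique neighbor of $u_j$ in color $\chi(xy)$. Thus $(u,i)$ determines $w$, and so $\mu(xy)\le\mu(x)$. The same holds for $y$. The second inequality holds because an edge of $F$ projects to $xy$ in at most one coordinate.

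\paragraph{Layers.}
For $1\le k\le p$, let $G_k$ consist of the vertices and edges of multiplicity at least $k$. By \eqref{eq:mult}, each $G_k$ is a graph, and color $c$ appears in at most $e_c$ of these graphs. Therefore
\begin{equation}\label{eq:layers}
\sum_{k=1}^pv(G_k)=p,\qquad\sum_{k=1}^p\rep(G_k)\ge re-\sum_ce_c=s.
\end{equation}
Call the sequence $(v(G_k),\rep(G_k))_{k=1}^p$ the \emph{profile} of this system of layers. The number of possible profiles is at most a constant $\Pi=\Pi(p)$.

Start with $W=V(K_n)$ and perform the construction $p\Pi$ times, each time deleting $V(G_1)$ from $W$. This gives pairwise vertex-disjoint systems of layers, and some $p$ of them have the same profile. For each $k$, take the $k$th layer of the $k$th of these $p$ systems. By \eqref{eq:layers}, the union of the chosen layers has $p$ vertices and at least $s$ repetitions. This is a contradiction. \qed

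\section{Proof of Theorem~\ref{thm:BES}}

An \emph{embedding} is an injective map that sends edges to edges. We need the sunflower lemma in the following form.

\begin{lemma}\label{lem:sun}
For all $a,m\ge2$ there is $D=D(a,m)$ with the following property. Any family of more than $D$ injections defined on an $a$-set $V$ contains $\varphi_1,\dots,\varphi_m$ that agree on some $U\subsetneq V$ and for which the sets $\varphi_i(V\setminus U)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Each image arises from at most $a!$ injections. By the Erd\H{o}s--Rado theorem \cite{ER}, if $D$ is large there are $m\cdot a!$ distinct images, any two of which meet in the same set $Q$. Choose one injection for each of them. Some $m$ of these injections have the same inverse on $Q$. Let $U$ be the common preimage of $Q$.
\end{proof}

We call $U$ the \emph{core}. Any point that lies in all the images belongs to $\varphi_1(U)$.

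\subsection{Gadgets}

Fix $1\le\gamma<2$. For a $3$-graph $A$ and $U\subseteq V(A)$, put
\[
\delta(U)=|U|-\gamma\,e(A[U]),\qquad\delta(A)=\delta(V(A)).
\]
For a set $P$ of edges, $V(P)$ denotes their union.

\begin{definition}
Let $k\ge1$ be an integer and let $0<\theta\le1$. A \emph{$(k,\theta)$-gadget} is a $3$-graph $A$ without isolated vertices, together with two disjoint $k$-sets $X,Y\subseteq V(A)$ and a vertex $z\notin X\cup Y$. The sets $X$ and $Y$ are its \emph{ends}. We require that neither end contains an edge, and that:
\begin{enumerate}
\item[(G1)] $\delta(A)=k+\theta$;
\item[(G2)] $\delta(U)\ge k+\theta$ whenever $U$ properly contains an end;
\item[(G3)] $\delta(U)\ge1+\theta$ whenever $|U|\ge2$;
\item[(G4)] for each end $Z$ there is an ordering of $E(A)$ in which every proper initial segment $P$, including the empty one, satisfies $|Z\cup V(P)|-\gamma|P|\le2k-1$.
\end{enumerate}
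\end{definition}

A single edge $\{x,y,z\}$ with ends $\{x\}$ and $\{y\}$ is a $(1,2-\gamma)$-gadget.

Given a $(k,\theta)$-gadget $A$, put
\[
t=\lfloor1/\theta\rfloor+1,\qquad\theta'=t\theta-1.
\]
Then $t\ge2$, $(t-1)\theta\le1$ and $0<\theta'\le\theta$.

Take disjoint copies $A_1,\dots,A_t$ of $A$. Glue $A_1$ to $A_2$ along $Y$, then $A_2$ to $A_3$ along $X$, and so on alternately. Each gluing identifies the two copies of every vertex of that end. Call the resulting chain $A'$. It contains pairwise disjoint $k$-sets $Z_0,\dots,Z_t$ such that $A_i$ has ends $Z_{i-1}$ and $Z_i$. Let $z_i$ be the copy of $z$ in $A_i$. Put
\[
X'=Z_0\cup\{z_t\},\qquad Y'=Z_t\cup\{z_1\},
\]
and let $z'$ be any vertex of $Z_1$.

\begin{lemma}\label{lem:chain}
With these choices, $A'$ is a $(k+1,\theta')$-gadget with $t\,e(A)$ edges.
\end{lemma}

\begin{proof}
The ends of $A$ contain no edge, so every edge of $A'$ lies in exactly one $A_i$. Since $t\ge2$, the sets $X'$ and $Y'$ are disjoint, contain no edge, and avoid $z'$. There are no isolated vertices. Also
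\[
\delta(A')=t(k+\theta)-(t-1)k=k+t\theta=k+1+\theta',
\]
which is (G1).

The sets $Z_0$ and $B_i=V(A_i)\setminus Z_{i-1}$, for $1\le i\le t$, partition $V(A')$. For $U\subseteq V(A')$, put $U_i=U\cap V(A_i)$ and $c_i=\delta(U_i)-|U\cap Z_{i-1}|$. Then
\begin{equation}\label{eq:sum}
\delta(U)=|U\cap Z_0|+\sum_{i=1}^tc_i.
\end{equation}
If $U$ misses $B_i$, then $c_i=0$. If $U$ meets $B_i$, then (G2) for $A_i$ gives
\begin{equation}\label{eq:ci}
c_i\ge\delta(U_i\cup Z_{i-1})-k\ge\theta.
\end{equation}

\emph{Proof of (G3).} We prove the stronger statement that
\begin{equation}\label{eq:two}
\delta(U)\ge1+\theta\qquad\text{for all }U\subseteq V(A')\text{ with }|U|\ge2.
\end{equation}
Let $i$ be least with $U_i\ne\emptyset$. By \eqref{eq:sum}, $\delta(U)=\delta(U_i)+\sum_{j>i}c_j$. If $|U_i|\ge2$, apply (G3) in $A_i$. Otherwise $\delta(U_i)=1$ and $U$ meets some $B_j$ with $j>i$, so \eqref{eq:ci} applies.

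\emph{Proof of (G2).} By reversing the chain, it suffices to consider $U\supsetneq X'$. If $U$ meets every $B_i$, then \eqref{eq:sum} and \eqref{eq:ci} give $\delta(U)\ge k+t\theta$, as required.

Otherwise $U$ misses some $B_i$, and $i<t$ because $z_t\in U$. Split $U$ into
\[
U^-=U\cap(Z_0\cup B_1\cup\dots\cup B_{i-1}),\qquad U^+=U\cap(B_{i+1}\cup\dots\cup B_t).
\]
No edge meets both parts, so $\delta(U)=\delta(U^-)+\delta(U^+)$. By \eqref{eq:sum} and \eqref{eq:ci}, we have $\delta(U^-)\ge k$, and $\delta(U^-)\ge k+\theta$ unless $U^-=Z_0$. By \eqref{eq:two}, we have $\delta(U^+)\ge1$, and $\delta(U^+)\ge1+\theta$ unless $U^+=\{z_t\}$. Since $U\ne X'$, it follows that $\delta(U)\ge k+1+\theta\ge k+1+\theta'$.

\emph{Proof of (G4).} Again it suffices to treat $X'$. List the edges of $A_1,\dots,A_t$ in turn, using in $A_i$ the ordering for the end $Z_{i-1}$. A proper initial segment $P$ consists of $j\le t-1$ complete copies and a proper initial segment of $A_{j+1}$. Allowing $1$ for the vertex $z_t$, we get
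\[
|X'\cup V(P)|-\gamma|P|\le1+j\theta+(2k-1)\le2(k+1)-1.\qedhere
\]
\end{proof}

\subsection{Embedding the gadgets}

\begin{lemma}\label{lem:few}
Let $A$ be a $(k,\theta)$-gadget with $e(A)\le h$. Put $t=\lfloor1/\theta\rfloor+1$ and $D=D(v(A),h+1)$. Suppose that the $3$-graph $H$ has no $h$ edges spanning at most $\gamma h+2k$ vertices. Let $Z$ be an end of $A$.
\begin{enumerate}
\item[(a)] For each $w\in V(A)\setminus Z$, every map $Z\cup\{w\}\to V(H)$ extends to at most $D$ embeddings of $A$.
\item[(b)] If $h<t\,e(A)$, then every map $Z\to V(H)$ extends to at most $D$ embeddings of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, Lemma~\ref{lem:sun} gives embeddings $\varphi_1,\dots,\varphi_{h+1}$ with a core $U$ such that $Z\subseteq U\subsetneq V(A)$. In case (a) we also have $U\ne Z$.

List the edges of $\varphi_1(A)$. Then, for $i=2,3,\dots$, list the images under $\varphi_i$ of the edges not contained in $U$, in the order given by (G4) for $Z$. The listed edges are distinct. Each $\varphi_i$ contributes at least one, because $A$ has no isolated vertices.

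Let $J$ be the $3$-graph formed by the first $h$ edges of the list. It consists of $j\ge1$ complete copies of $A$ and an image of $P\setminus E(A[U])$, where $P$ is a proper initial segment, possibly empty. With $Q=Z\cup V(P)$, we have
\begin{equation}\label{eq:J}
v(J)-\gamma h=\Bigl[\delta(A)+(j-1)\bigl(\delta(A)-\delta(U)\bigr)\Bigr]+\Bigl[|Q\setminus U|-\gamma|P\setminus E(A[U])|\Bigr].
\end{equation}
The second bracket equals
\[
\bigl(|Q|-\gamma|P|\bigr)-\bigl(|Q\cap U|-\gamma|P\cap E(A[U])|\bigr)\le2k-1-\delta(Q\cap U)\le k-1.
\]
Here we used (G4), and then (G2) together with $Z\subseteq Q\cap U$.

If $U\ne Z$, then the first bracket is at most $k+\theta\le k+1$ by (G1) and (G2). If $U=Z$, then we are in case (b) and the complete copies are edge-disjoint. Hence $j\le t-1$, and the first bracket equals $k+j\theta\le k+1$. In both cases \eqref{eq:J} gives $v(J)\le\gamma h+2k$, a contradiction.
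\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BES}]
Start from a single edge and apply Lemma~\ref{lem:chain} repeatedly. This gives $(k,\theta_k)$-gadgets $A^{(k)}$ for $k=1,2,\dots$. Let $k^*$ be the largest $k$ with $e(A^{(k)})\le h$. Each step at least doubles the number of edges, so $2k^*\le2\log h+2$.

Let $K$ be large in terms of $h$ and the gadgets $A^{(1)},\dots,A^{(k^*)}$. Suppose that $H$ is a counterexample to the theorem. Then Lemma~\ref{lem:few} applies to each of these gadgets. We prove by induction that, for $k\le k^*$,
\begin{equation}\label{eq:count}
A^{(k)}\text{ has at least }Kn^{k+\theta_k}\text{ embeddings in }H.
\end{equation}
For $k=1$ this follows from the hypothesis on $e(H)$.

Suppose that \eqref{eq:count} holds for some $k<k^*$. Write $A=A^{(k)}$ and $\theta=\theta_k$, and take $t$ and $D$ as in Lemma~\ref{lem:few}. Put $d=Kn^\theta/4$. Start with the family of all embeddings of $A$. Whenever a map from an end to $V(H)$ has at least one but fewer than $d$ extensions in the family, delete these extensions. There are at most $2n^k$ such maps, so at least $\frac K2n^{k+\theta}$ embeddings survive.

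Now embed the chain $A^{(k+1)}$ one copy at a time, using only surviving embeddings. The embedding of $A_1$ is arbitrary. Suppose that $A_1,\dots,A_i$ have been embedded. The set $Z_i$ is the same end of $A$ in both $A_i$ and $A_{i+1}$, so the map on $Z_i$ has at least $d$ surviving extensions to $A_{i+1}$. By Lemma~\ref{lem:few}(a), at most $t\,v(A)^2D\le d/2$ of them send a vertex outside $Z_i$ to a vertex already used. The number of embeddings of $A^{(k+1)}$ is therefore at least
\[
\frac K2n^{k+\theta}\left(\frac{Kn^\theta}8\right)^{t-1}\ge Kn^{k+t\theta}=Kn^{k+1+\theta_{k+1}}.
\]
This proves \eqref{eq:count}.

By the maximality of $k^*$, Lemma~\ref{lem:few}(b) applies to $A^{(k^*)}$. So this gadget has at most $Dn^{k^*}$ embeddings, for the corresponding $D$. Since $K>D$, this contradicts \eqref{eq:count}.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Part (a) is immediate from the following proposition.

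\begin{proposition}\label{prop:main}
For every real $2/3\le\gamma\le2$ and every integer $s\ge1$ there is $c>0$ with the following property. For large $n$, every coloring of $K_n$ with at most $cn^\gamma$ colors contains a subgraph with at least $s$ repetitions and at most $\gamma s+2\log s+3$ vertices.
\end{proposition}

For $\gamma=2$, take $s+1$ edges of one color. The remaining values of $\gamma$ fall into two ranges.

\subsection{The range $1\le\gamma<2$}

A monochromatic star with $s+1$ edges would suffice. If there is none, we may split each color into at most $s+1$ matchings. So we may assume that the coloring is proper and has $C\le(s+1)cn^\gamma$ colors. Let $m_1,\dots,m_C$ be the sizes of the color classes, and put $M=\binom n2$.

Count the triples $(z,u,\{x,y\})$ such that $zu$ and $xy$ are distinct edges of the same color. Two such edges are disjoint. By the Cauchy--Schwarz inequality, for large $n$ the count is
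\[
\sum_i2m_i(m_i-1)\ge2M(M/C-1)\ge M^2/C\ge n^4/(9C).
\]
Fix a vertex $z$ that is the first entry of at least $n^3/(9C)$ triples. Let $H$ be the $3$-graph formed by the corresponding sets $\{u,x,y\}$. Each set arises at most three times, so
\[
e(H)\ge\frac{n^{3-\gamma}}{27(s+1)c}.
\]
If $c$ is small, Theorem~\ref{thm:BES} gives $s$ edges $\{u_i,x_i,y_i\}$ of $H$ spanning at most $\gamma s+2\log s+2$ vertices. Label them so that $zu_i$ and $x_iy_i$ have the same color.

The coloring is proper, so $x_iy_i$ determines $u_i$. Hence the $s$ edges $x_iy_i$ are distinct. None of them contains $z$, and each repeats a color of the star formed by the edges $zu_i$. Together with that star, they give at least $s$ repetitions on at most $\gamma s+2\log s+3$ vertices.

\subsection{The range $2/3\le\gamma<1$}

Put $\beta=1-\gamma\in(0,1/3]$ and $m=s+1$. We find a monochromatic graph with at least $m$ edges and at most $\gamma s+2\log s+3$ vertices.

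We use the regularization lemma of Erd\H{o}s and Simonovits \cite{ES}, in the version of Jiang and Seiver \cite{JS}. It gives a constant $B=B(\beta)$ such that, for $K\ge1$ and large $n$, every $n$-vertex graph with at least $Kn^{1+\beta}$ edges has a subgraph with $N\ge1$ vertices, at least $\frac25KN^{1+\beta}$ edges, and maximum degree at most $B$ times its minimum degree.

Apply this to the largest color class. We obtain a monochromatic graph $G$ on $N$ vertices with all degrees in $[d,Bd]$, where $d\ge\kappa N^\beta$. By choosing $c$ small, we can make $\kappa$ as large as we wish. In particular, we can always add a pendant edge to a nonempty subgraph of $G$ of bounded size.

If $\beta m<2$, take a tree with $m$ edges. It has $s+2=\gamma s+\beta s+2$ vertices. This suffices, since $\beta s<2$, and $\beta s\le1$ when $s=1$. So assume that $\beta m\ge2$. Then $s\ge5$, and $h=\lfloor\beta m/2\rfloor$ satisfies
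\begin{equation}\label{eq:h}
1\le h\le m/6\le s/4.
\end{equation}
Since $s\ge5$, a subgraph with $m$ edges and at most $\gamma m+6$ vertices also suffices.

\paragraph{A spider.}
Put $L=\lfloor2/\beta\rfloor+2$ and $\theta=L-1-2/\beta\in(0,1]$. Since $\lfloor1/\beta\rfloor\ge3$, we have
\[
8\le L\le2\lfloor1/\beta\rfloor+3\le3\lfloor1/\beta\rfloor.
\]
So there is a tree $T$ with $L$ edges that consists of three paths from a common center, each of length between $2$ and $1/\beta$. Let $R$ be its set of three leaves.

For a graph $J$, write $\delta(J)=v(J)-\gamma e(J)$. A forest $J$ with $k$ components has $\delta(J)=k+\beta e(J)=\gamma k+\beta v(J)$. In particular, $\delta(T)=1+\beta L\le3+2\beta$. We claim that
\begin{equation}\label{eq:spider}
\delta(T[U])\ge\delta(T)\qquad\text{whenever }R\subseteq U\subseteq V(T)\text{ and }|U\setminus R|\ge2.
\end{equation}
If the three leaves lie in one component of $T[U]$, then $U=V(T)$. If they lie in exactly two components, then $T[U]$ contains two of the three paths, so $\delta(T[U])\ge2+\beta(L-1/\beta)=\delta(T)$. If they lie in three components, then $\delta(T[U])\ge3\gamma+5\beta=3+2\beta\ge\delta(T)$. This proves \eqref{eq:spider}.

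There are at least $N(d/2)^L$ embeddings of $T$ in $G$, and $N\le(d/\kappa)^{1/\beta}$. So there is a family $\Phi$ of embeddings that agree on $R$, with
\begin{equation}\label{eq:Phi}
|\Phi|\ge(d/2)^L/N^2\ge2^{-L}\kappa^{2/\beta}d^{1+\theta}.
\end{equation}
Call the three common images of $R$ the \emph{roots}. Let $D=D(L+1,m)$ be as in Lemma~\ref{lem:sun}.

\paragraph{Case 1: some pair of non-root vertices lies in the images of more than $D$ members of $\Phi$.}
Lemma~\ref{lem:sun} gives $m$ embeddings with a core $U$ to which \eqref{eq:spider} applies. Take the union of the corresponding copies of $T$ one at a time. Each copy after the first adds between $1$ and $L$ edges and does not increase $\delta$.

Let $J$ be the last of these unions that has at most $m$ edges. If $m<L$, let $J$ be a single vertex instead. In either case $\delta(J)\le\delta(T)$ and $m-e(J)\le L-1$. Add pendant edges until there are exactly $m$ edges. Each one increases $\delta$ by $\beta$, so the final graph has
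\[
\delta\le1+\beta(2L-1)\le5+3\beta\le6.
\]
It therefore has at most $\gamma m+6$ vertices, which suffices.

\paragraph{Case 2: there is no such pair.}
Greedily choose at least $|\Phi|/(L^2D)$ members of $\Phi$ whose images pairwise share at most one non-root vertex. To each of them assign the images of the three vertices of $T$ adjacent to $R$. These triples are distinct, and they lie among the at most $3Bd$ neighbors of the roots.

By \eqref{eq:Phi}, for large $\kappa$ we may apply Theorem~\ref{thm:BES} to these triples, with $2-\theta$ in place of $\gamma$. We obtain $h$ triples spanning
\[
w\le(2-\theta)h+2\log h+2
\]
vertices. Let $J$ be the union of the corresponding $h$ copies of $T$. Each copy has $L-3$ edges avoiding the roots, and no two copies share such an edge. Each of the $w$ vertices is also joined in $J$ to a root. Hence
\[
v(J)\le3+w+(L-5)h,\qquad e(J)\ge w+(L-3)h.
\]
We have $L-3-\theta=2\gamma/\beta$ and $h\le\beta m/2$. Together with \eqref{eq:h}, this gives
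\[
v(J)\le\gamma m+2\log h+5\le\gamma s+2\log s+2.
\]
If $e(J)\ge m$, we are done. Otherwise add pendant edges until there are exactly $m$ edges. Since $e(J)-v(J)\ge2h-3$, the resulting graph has at most $m-2h+3<\gamma m+5$ vertices. This completes the proof of Proposition~\ref{prop:main}. \qed

\subsection{Proof of Theorem~\ref{thm:general}(b)}

We combine Proposition~\ref{prop:main} with the nested neighborhood argument of Erd\H{o}s and Gy\'arf\'as \cite{EG}. Write $x=m+y$, where $m\ge0$ is an integer and $1/2<y\le3/2$. Then $m\le p-1$. Put $\lambda=2\log p+7$.

Consider a coloring with at most $C=cn^{1/x}$ colors, where $c$ is small and $n$ is large. Let $W_0=V(K_n)$. For $i=1,\dots,m$, choose $z_i\in W_{i-1}$, and let $W_i$ be a largest subset of $W_{i-1}\setminus\{z_i\}$ joined to $z_i$ in a single color. Then
\[
|W_m|\ge n/(2C)^m=2^{-m}c^{-x}C^y.
\]
So $|W_m|\to\infty$ and $C\le(2^mc^x)^{1/y}|W_m|^{1/y}$. For small $c$, Proposition~\ref{prop:main} applies inside $W_m$ with $\gamma=1/y$.

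Put $s'=\lceil y(p-m-\lambda)\rceil$. If $s'\ge1$, then $s'\le3p/2$ and
\[
s'/y+2\log s'+3\le p-m-\lambda+2+2\log(3p/2)+3\le p-m.
\]
Hence some set $S\subseteq W_m$ of size $p-m$ spans at least $s'$ repetitions. This also holds trivially if $s'\le0$.

The star from $z_i$ to $S\cup\{z_{i+1},\dots,z_m\}$ is monochromatic, so it has $p-i-1$ repetitions. These stars are edge-disjoint from each other and from the clique on $S$. The number of repetitions on the $p$-set $S\cup\{z_1,\dots,z_m\}$ is therefore at least
\begin{align*}
y(p-m-\lambda)+\sum_{i=1}^m(p-i-1)&=xp-\left(ym+\frac{m^2}2\right)-\left(y\lambda+\frac{3m}2\right)\\
&\ge x\left(p-\frac x2-\lambda\right)\ge s.
\end{align*}
Thus $g(n,p,s)>cn^{1/x}$. \qed

\section{Proof of Corollary~\ref{cor:nice}}

Suppose that $\ex(n,F)=O(n^{2-\alpha})$. Since $e\ge2$, either all matchings or all stars are $F$-free, so $\alpha\le1$. The standard deletion bound $\ex(n,F)=\Omega(n^{2-(v-2)/(e-1)})$ gives
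\begin{equation}\label{eq:alpha}
\alpha\le\frac{v-2}{e-1}.
\end{equation}

(i) We have $\ex(n^r;v,e)\le\ex(n^r,F)=O(n^{r(2-\alpha)})$ and $\alpha r/(r-1)\le2$. So Theorem~\ref{thm:transfer} gives $g(n,rv,(r-1)e)=\Omega(n^{\alpha r/(r-1)})$.

(ii) By \eqref{eq:alpha}, we have $(r-1)(e-1)\le r(v-2)$. Hence $(r-1)e\le rv-r-1$, and (i) applies.

(iii) Here $e=ab\ell$ and $v-a=e(1-\frac{a-1}{a\ell})$. The hypothesis says that $(r-1)e\le r(v-a)$. This is at most $rv-2$, so (i) applies.

(iv) If $e\le v$, then (i) applies. If $e>v$, then \eqref{eq:alpha} gives $\alpha\le(v-1)/e$. Put
\[
p=rv,\qquad x=\frac{(r-1)e}{r(v-1)}.
\]
Then $1/2<x\le2e/v\le p$. The hypothesis on $r$ gives
\[
x(p-x/2-2\log p-7)\ge x(rv-r)=(r-1)e.
\]
By Theorem~\ref{thm:general}(b), $g(n,rv,(r-1)e)=\Omega(n^{1/x})$. Finally, $1/x\ge\alpha r/(r-1)$. \qed

\end{document}
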